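\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\nl}{\triangleleft}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Ideal zeta functions of the Lie rings $L_{m,n}$]{A short proof of
Voll's formula for the ideal zeta functions of the Lie rings $L_{m,n}$}
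\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voll expressed the local ideal zeta functions of the class-$2$-nilpotent
Lie rings $L_{m,n}$ of Berman, Klopsch, and Onn in terms of Igusa
functions. We give a short, self-contained proof, valid over every compact
discrete valuation ring. It rests on the fact that the Lie algebra has the
same presentation with respect to every basis of its centre. This replaces
the analysis of commutator matrices by a count of monomials.
\end{abstract}

\maketitle

\section{Introduction and main result}

The purpose of this note is to give a simpler proof of the main theorem
of~\cite{Voll/20}, which determines the local ideal zeta functions of a
two-parameter family of nilpotent Lie rings.

\subsection{Ideal zeta functions of Lie algebras}
Let $\lri$ be a compact discrete valuation ring, of any characteristic,
with maximal ideal $\mfp$ and residue field $\Fq$. A \emph{lattice} in a
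free $\lri$-module of finite rank is a submodule of finite index. If $L$ is
an $\lri$-Lie algebra whose underlying module is free of finite rank, its
\emph{ideal zeta function} is
\[
\zeta^{\nl}_L(s)=\sum_{J}|L:J|^{-s},
\]
where $J$ runs over the lattices in $L$ that are ideals. We write
$\zeta_{\lri^d}(s)$ for the corresponding sum over all lattices
in~$\lri^d$. Its classical evaluation as
$\prod_{i=0}^{d-1}(1-q^{i-s})^{-1}$ will not be needed.

\subsection{The Lie rings $L_{m,n}$ and Voll's formula}
Fix $m,n\in\N$. Let $\bfE$ and $\bfF$ be the sets of vectors in $\N_0^n$
with coordinate sum $m-1$ and $m$, respectively, and let
$\eps_1,\dots,\eps_n$ be the standard basis of~$\Z^n$. The Lie ring
$L_{m,n}$, introduced in \cite{BKO/18}, has a $\Z$-basis consisting of
elements $x_\bfe$ ($\bfe\in\bfE$), $y_\bff$ ($\bff\in\bfF$), and
$z_1,\dots,z_n$. Up to antisymmetry, the only nonzero brackets of basis
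elements are
\begin{equation}\label{eq:rel}
[x_\bfe,y_{\bfe+\eps_i}]=z_i\qquad(\bfe\in\bfE,\ 1\le i\le n).
\end{equation}
Put $L_{m,n}(\lri)=L_{m,n}\otimes_\Z\lri$. We write
\[
e(m,j)=\binom{j+m-2}{j-1}
\]
for the number of monomials of degree $m-1$ in $j$ variables. Thus
$|\bfE|=e(m,n)$, and we set
\[
d=|\bfE|+|\bfF|=\binom{n+m-2}{n-1}+\binom{n+m-1}{n-1}.
\]

For $k\in\N_0$ let $\varphi_k(Y)=\prod_{i=1}^k(1-Y^i)$. The \emph{Gaussian
multinomial} of a subset $I=\{i_1<\dots<i_l\}$ of $\{1,\dots,n\}$ is
\[
\binom{n}{I}_Y=\frac{\varphi_n(Y)}
{\varphi_{i_1}(Y)\,\varphi_{i_2-i_1}(Y)\cdots\varphi_{n-i_l}(Y)},
\]
read as $1$ if $I=\varnothing$. The \emph{Igusa function of degree $n$} is
\begin{equation}\label{eq:igusa}
I_n(Y;X_1,\dots,X_n)=\sum_{I\subseteq\{1,\dots,n\}}\binom{n}{I}_Y
\prod_{k\in I}\frac{X_k}{1-X_k}.
\end{equation}

\begin{theorem}[{Voll \cite[Theorem~1.1]{Voll/20}}]\label{thm:main}
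For all $m,n\in\N$ and every compact discrete valuation ring $\lri$ with
residue field of cardinality $q$,
\[
\zeta^{\nl}_{L_{m,n}(\lri)}(s)=\zeta_{\lri^d}(s)\cdot
I_n\Bigl(q^{-1};\bigl(q^{a_i-sb_i}\bigr)_{i=n-1}^{0}\Bigr),
\]
where, for $0\le i\le n-1$,
\[
a_i=(n-i)(i+d),\qquad b_i=n-i+e(m,n)+\sum_{j=i+1}^n e(m,j).
\]
\end{theorem}

The arguments of the Igusa function are listed by decreasing $i$. The
$k$-th one is therefore
\begin{equation}\label{eq:X}
X_k=q^{k(n-k+d)-s\,b_{n-k}}.
\end{equation}

\subsection{Previous work}
Before \cite{Voll/20}, the formula was known over $\Z_p$ for $n=1$
\cite[Proposition~8.1]{GSS/88}, for $n=2$ \cite[Proposition~2]{Voll/04},
and for $m=1$ \cite[Theorem~5]{Voll/05}. The only earlier proof for general
$m$ and $n$ that we know of is the one in~\cite{Voll/20}.

Like that proof, ours starts from a lemma of Grunewald, Segal, and Smith
\cite[Lemma~6.1]{GSS/88} and ends with the classical count of lattices with
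given elementary divisors; see \cite[Lemma~2]{Voll/05}. Both are proved
below, as Lemmas~\ref{lem:gss} and~\ref{lem:count}. The difficulty lies
between these two steps. For every lattice $\Lambda$ in the centre one must
find the index of the set of elements that are central modulo~$\Lambda$.

Voll discovered that this index depends only on the elementary divisors
of~$\Lambda$. To prove it, he fixes a basis of the Lie algebra and derives
a recursive block description of the commutator matrix. He then represents
$\Lambda$ by an antitriangular matrix, and diagonalizes a concatenation of
$n$ specialized commutator blocks by an induction with row and column
operations \cite[Sections~2.1--2.4]{Voll/20}.

We choose the basis to suit $\Lambda$ instead. The index can then be read
off from~\eqref{eq:rel}, and none of the steps just described is needed.
Nor do we pass to homothety classes of lattices or treat $n=1$ separately.

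\subsection{Related work}
The symmetry that permits this choice of basis is due to Berman, Klopsch,
and Onn~\cite{BKO/18}. In their computation of pro-isomorphic zeta
functions they determine the whole automorphism group of $L_{m,n}$, and
find in it a copy of $\GL_n$ acting through symmetric powers. We need only
the existence of this action, which is the easy part of their result and is
proved in Lemma~\ref{lem:basis}. Our contribution is its use in counting
ideals.

Carnevale, Schein, and Voll \cite{CSV/24} count ideals in the opposite
order, fixing first the image of an ideal in the abelianization. The class
of Lie rings that they treat includes the rings $L_{1,n}$, but not all of
the rings~$L_{m,n}$.

\subsection{Organization and notation}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. It
uses the elementary divisor theorem and no results on zeta functions.
Section~\ref{sec:porism} records the graded version of the formula.

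We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $[n]=\{1,\dots,n\}$.
The dual of an $\lri$-module $M$ is denoted by $M^*$. All Dirichlet series
may be read as formal power series in~$q^{-s}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $L=L_{m,n}(\lri)=A\oplus Z$, where $A\cong\lri^d$ is spanned by the
$x_\bfe$ and $y_\bff$, and $Z\cong\lri^n$ is spanned by the~$z_i$. Then $Z$
is central and $[A,A]\subseteq Z$.

\subsection{A polynomial model}

\begin{lemma}\label{lem:basis}
For every basis $z_1,\dots,z_n$ of $Z$ there is a basis $(x_\bfe,y_\bff)$
of $A$ whose only nonzero brackets, up to antisymmetry,
are those in~\eqref{eq:rel}.
\end{lemma}

\begin{proof}
Let $V=\lri^n$, and let $S^k$ be the part of degree $k$ of the symmetric
algebra of~$V$. Define an alternating bracket on
$S^{m-1}\oplus(S^m)^*\oplus V^*$ as follows. For $x\in S^{m-1}$ and
$y\in(S^m)^*$, let $[x,y]\in V^*$ be given by
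\[
[x,y](v)=y(vx)\qquad(v\in V).
\]
Let the first two summands be abelian and the third central.

Take any basis $z_1,\dots,z_n$ of $V^*$, and let $t_1,\dots,t_n$ be the
dual basis of~$V$. The monomials $t^\bfe$ and $t^\bff$ in the $t_i$ form
bases of $S^{m-1}$ and $S^m$. Put $x_\bfe=t^\bfe$, and let $(y_\bff)$ be
dual to $(t^\bff)$. Then $[x_\bfe,y_\bff](t_i)=y_\bff(t^{\bfe+\eps_i})$ is
$1$ if $\bff=\bfe+\eps_i$ and $0$ otherwise, which is~\eqref{eq:rel}. One
choice of basis thus identifies this algebra with $L$, taking
$S^{m-1}\oplus(S^m)^*$ to $A$ and $V^*$ to~$Z$. As the basis of $V^*$ was
arbitrary, the lemma follows.
\end{proof}

\subsection{Reduction to lattices in the centre}
For a lattice $\Lambda$ in $Z$, put
\[
C(\Lambda)=\{a\in A\mid [a,A]\subseteq\Lambda\}.
\]
This is a lattice in $A$, since it contains $\mfp^NA$ whenever
$\mfp^NZ\subseteq\Lambda$.

\begin{lemma}\label{lem:gss}
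With $\Lambda$ running over all lattices in $Z$,
\[
\zeta^{\nl}_L(s)=\zeta_{\lri^d}(s)\sum_{\Lambda}
|Z:\Lambda|^{d-s}\,|A:C(\Lambda)|^{-s}.
\]
\end{lemma}

\begin{proof}
A lattice $J$ in $L$ determines the lattice $\Lambda=J\cap Z$ in $Z$, its
projection $M$ to $A$, and the linear map $M\to Z/\Lambda$ whose graph is
$J/\Lambda$. Every such triple arises from exactly one $J$, and
$|L:J|=|A:M|\,|Z:\Lambda|$. As $M\cong\lri^d$, there are $|Z:\Lambda|^d$
linear maps $M\to Z/\Lambda$. Since $[J,L]=[M,A]\subseteq Z$, the lattice
$J$ is an ideal if and only if $M\subseteq C(\Lambda)$. Finally,
$C(\Lambda)\cong\lri^d$, so the sum of $|A:M|^{-s}$ over these $M$ is
$|A:C(\Lambda)|^{-s}\zeta_{\lri^d}(s)$.
\end{proof}

\subsection{Counting lattices}
Let $\Lambda$ be a lattice in $Z$. By the elementary divisor theorem there
is a basis $z_1,\dots,z_n$ of $Z$ such that
\begin{equation}\label{eq:diag}
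\Lambda=\mfp^{\lambda_1}z_1\oplus\dots\oplus\mfp^{\lambda_n}z_n,
\qquad\lambda_1\ge\dots\ge\lambda_n\ge0,
\end{equation}
and the $\lambda_i$ are determined by~$\Lambda$. Define the \emph{type}
$r\in\N_0^n$ of $\Lambda$ by $\lambda_i=r_i+\dots+r_n$. Then
\begin{equation}\label{eq:index}
|Z:\Lambda|=q^{\sum_k k\,r_k}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $r\in\N_0^n$ and $I=\{k\in[n]\mid r_k>0\}$. The number of lattices of
type $r$ in $Z$ is
\[
\binom{n}{I}_{q^{-1}}\,q^{\sum_k k(n-k)r_k}.
\]
\end{lemma}

\begin{proof}
These lattices form the $\GL_n(\lri)$-orbit of the
lattice~\eqref{eq:diag}. Its stabilizer $H$ consists of the invertible
matrices $g$ with $g_{ij}\in\mfp^{\lambda_i-\lambda_j}$ for all $i<j$.
Write $I=\{i_1<\dots<i_l\}$ and divide $g$ into blocks of sizes
$i_1,i_2-i_1,\dots,n-i_l$, according to the runs of equal~$\lambda_i$. The
conditions on the $g_{ij}$ leave the diagonal blocks unrestricted and make
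$g$ block triangular modulo~$\mfp$. A matrix satisfying them is therefore
invertible if and only if its diagonal blocks are.

In the additive Haar probability measure $\mu$ on $\Mat_k(\lri)$, the group
$\GL_k(\lri)$ has measure $q^{-k^2}|\GL_k(\Fq)|=\varphi_k(q^{-1})$. Hence
the orbit has size
\[
\frac{\mu(\GL_n(\lri))}{\mu(H)}
=\frac{\varphi_n(q^{-1})}
{\varphi_{i_1}(q^{-1})\cdots\varphi_{n-i_l}(q^{-1})}\,
q^{\sum_{i<j}(\lambda_i-\lambda_j)}.
\]
The term $r_k$ occurs in $\lambda_i-\lambda_j$ exactly for the $k(n-k)$
pairs with $i\le k<j$.
\end{proof}

\subsection{Computing the index}

\begin{proposition}\label{pro:index}
If $\Lambda$ has type $r$, then
$|A:C(\Lambda)|=q^{\sum_k(b_{n-k}-k)r_k}$.
\end{proposition}

\begin{proof}
Choose a basis of $Z$ as in \eqref{eq:diag}, and then a basis of $A$ as in
Lemma~\ref{lem:basis}. For
$a=\sum\alpha_\bfe x_\bfe+\sum\beta_\bff y_\bff\in A$ we have
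\[
[a,y_\bff]=\sum_{i:\,f_i>0}\alpha_{\bff-\eps_i}z_i,\qquad
[x_\bfe,a]=\sum_{i=1}^n\beta_{\bfe+\eps_i}z_i.
\]
So $a\in C(\Lambda)$ if and only if
\[
\alpha_\bfe\in\mfp^{\lambda_i}\quad\text{and}\quad
\beta_{\bfe+\eps_i}\in\mfp^{\lambda_i}
\qquad\text{for all }\bfe\in\bfE,\ i\in[n].
\]
As $\lambda_1\ge\dots\ge\lambda_n$, this says that each $\alpha_\bfe$ lies
in $\mfp^{\lambda_1}$, and each $\beta_\bff$ lies in $\mfp^{\lambda_i}$,
where $t_i$ is the first variable dividing~$t^\bff$. The monomials of
degree $m$ with first variable $t_i$ are the products of $t_i$ with the
$e(m,n-i+1)$ monomials of degree $m-1$ in $t_i,\dots,t_n$. Therefore
\[
\log_q|A:C(\Lambda)|=e(m,n)\lambda_1+\sum_{i=1}^n e(m,n-i+1)\lambda_i.
\]
Substituting $\lambda_i=r_i+\dots+r_n$, we find that the coefficient of
$r_k$ is $e(m,n)+\sum_{j=n-k+1}^n e(m,j)=b_{n-k}-k$.
\end{proof}

\subsection{Completion of the proof}\label{subsec:completion}
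By \eqref{eq:index}, Lemma~\ref{lem:count}, and
Proposition~\ref{pro:index}, the lattices of type $r$ together contribute
\[
\binom{n}{I}_{q^{-1}}\prod_{k=1}^n
\Bigl(q^{k(n-k)}\cdot q^{k(d-s)}\cdot q^{-s(b_{n-k}-k)}\Bigr)^{r_k}
=\binom{n}{I}_{q^{-1}}\prod_{k\in I}X_k^{r_k}
\]
to the sum in Lemma~\ref{lem:gss}. Here $I$ is the support of $r$, and
$X_k$ is as in~\eqref{eq:X}. Summing over all $r$ with support $I$ replaces
each $X_k^{r_k}$ by $X_k/(1-X_k)$. Summing over $I\subseteq[n]$ then gives
$I_n(q^{-1};X_1,\dots,X_n)$, by~\eqref{eq:igusa}. This proves
Theorem~\ref{thm:main}.\qed

\begin{example}
Let $(m,n)=(2,3)$, so that $d=9$. The three coordinates $\alpha_\bfe$ must
lie in $\mfp^{\lambda_1}$, and so must the coordinates $\beta_\bff$
belonging to $t_1^2,t_1t_2,t_1t_3$. Those belonging to $t_2^2,t_2t_3$ must
lie in $\mfp^{\lambda_2}$, and the one belonging to $t_3^2$
in~$\mfp^{\lambda_3}$. Thus
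\[
\log_q\bigl(|Z:\Lambda|\,|A:C(\Lambda)|\bigr)
=7\lambda_1+3\lambda_2+2\lambda_3=7r_1+10r_2+12r_3,
\]
and $(X_1,X_2,X_3)=(q^{11-7s},q^{20-10s},q^{27-12s})$, in agreement with
\cite[Example~1.2]{Voll/20}.
\end{example}

\section{A porism}\label{sec:porism}

An ideal of $L=A\oplus Z$ is \emph{graded} if it is the sum of its
intersections with $A$ and~$Z$. Let
$\zeta^{\nl_{\mathrm{gr}}}_{L}(s)$ be the sum of $|L:J|^{-s}$ over the
graded ideals $J$ of finite index. The proof above also yields the formula
of \cite[Section~3.5]{Voll/20} for this series.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\zeta^{\nl_{\mathrm{gr}}}_{L_{m,n}(\lri)}(s)=\zeta_{\lri^d}(s)\cdot
I_n\Bigl(q^{-1};\bigl(q^{i(n-i)-sb_i}\bigr)_{i=n-1}^{0}\Bigr).
\]
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:gss}, the ideal $J$ is graded exactly when
the map $M\to Z/\Lambda$ is zero. The factor $|Z:\Lambda|^d$ therefore
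disappears, and each $X_k$ in Section~\ref{subsec:completion} is replaced
by $q^{-kd}X_k$.
\end{proof}

\end{document}
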